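\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{ques}{Question}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\ga}{\mathfrak{a}}
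\newcommand{\ee}{\mathbf{e}}
\newcommand{\Mat}{\mathrm{M}_d}
\newcommand{\GL}{\mathrm{GL}_d}
\newcommand{\amax}{A_{\max}}
\newcommand{\bdR}{B_{\mathrm{dR}}}
\newcommand{\ddR}{D_{\mathrm{dR}}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Exact weight thresholds]{Exact weight thresholds for limits of crystalline and semi-stable representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a $p$-adic field of absolute ramification index $e$, and let $T$ be a $\Zp$-representation of $G_K$ such that $T/p^n$ is torsion crystalline with weights in $[0;h(n)]$. We determine, for every $K$, the exact growth rate of $h(n)$ up to which $T$ has to be crystalline. It is $n/c_K$, where $c_K=\sum_{i\geq0}\min(1,e/(p^i(p-1)))$, with an error of at most $\eps\log n$. In the semi-stable case the threshold is asymptotic to $n/\log_pn$, for every $K$. For limits of lattices of constant rank, with weights of either sign, it is of order $p^{n/2}$. The main new ingredient is a construction of optimal crystalline and semi-stable approximations to tame characters.
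\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$, with perfect residue field of characteristic $p$ and absolute ramification index $e$, and let $G$ be its absolute Galois group. The \emph{weights} of a de Rham representation $V$ will be the jumps of the filtration of $\ddR(V)=(\bdR\otimes V)^G$. By duality, the sign convention has no effect on our theorems.

Let $T$ be a $\Zp$-representation of $G$, free of finite rank. We write $h^{\cris}_T(n)$ for the least $h\geq0$ such that $T/p^n$ is a subquotient of a $G$-stable lattice in a crystalline representation with weights in $[0;h]$, and we define $h^{\st}_T(n)$ in the same way with semi-stable representations. Fontaine conjectured in \cite{Fo97} that $T$ is crystalline if $h^{\cris}_T$ is bounded, and semi-stable if $h^{\st}_T$ is bounded. Our subject is the quantitative form of this conjecture, raised by R.~Liu (see \cite[Question 1.4]{Ga18}).

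\begin{ques}
How fast may $h_T^{\cris}(n)$ or $h_T^{\st}(n)$ grow before the conclusion fails?
\end{ques}

Breuil \cite{Br99} treated Fontaine's conjecture for small weights. Berger \cite{Be02} proved the crystalline case for $e=1$, first for limits of lattices of constant rank and then, in the published version, for subquotients. T.~Liu \cite{Li07} proved the full conjecture. Gao \cite{Ga18} then allowed the growth $h(n)<\frac1{2d}\log_{16}n$, where $d$ is the rank of $T$. In the other direction, Gao and Liu \cite{GL20} showed that $h_T^{\cris}(n)=O(n)$ for every $T$ when $K/\Qp$ is finite.

We answer the question with the exact constants, for all $K$ and all $p$. Put
\[ c_K=\sum_{i\geq0}\min\Big(1,\frac{e}{p^i(p-1)}\Big). \]
Thus $c_K=ep/(p-1)^2$ if $e\leq p-1$, and $c_K=m+1/(p-1)$ if $e=p^{m-1}(p-1)$. For $e=1$, this number already governs the loss of precision for Wach modules in the published version of \cite{Be02}.

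\begin{main}\label{A}
\begin{enumerate}
\item If $n-c_K\,h_T^{\cris}(n)\to+\infty$, then $T$ is crystalline.
\item For every $K$ and every $\eps>0$, there is a $T$ which is not crystalline and satisfies $h^{\cris}_T(n)\leq n/c_K+\eps\log n$ for $n\gg0$.
\end{enumerate}
\end{main}

\begin{main}\label{B}
Put $\Psi(h)=h\log_p\big(\frac{ep}{p-1}\,h\big)$ and $\Psi(0)=0$.
\begin{enumerate}
\item If $n-\Psi(h^{\st}_T(n))\to+\infty$, then $T$ is semi-stable. This applies if $h_T^{\st}(n)\leq n/\log_pn$ for $n\gg0$.
\item For every $K$, there is a $T$ which is not semi-stable and satisfies $h^{\st}_T(n)\leq(1+o(1))\,n/\log_pn$.
\end{enumerate}
\end{main}

Approximations of constant rank are much more rigid. A remark in the first version of \cite{Be02} already allows their weights to grow exponentially on one side. For weights of both signs we find the following threshold.

\begin{main}\label{C}
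Let $K/\Qp$ be finite. Suppose that $T/p^n\simeq T_n/p^n$ for all $n$, where $T_n$ is a crystalline (resp.\ semi-stable) lattice with weights in $[-h(n);h(n)]$. If $h(n)=o(p^{n/2})$, then $T$ is crystalline (resp.\ semi-stable). If $h(n)=O(p^{n/2})$, then $T$ need not be Hodge--Tate.
\end{main}

The proof of Theorems \ref{A} and \ref{B} has two independent steps. The first resembles Bernstein's theorem on polynomial approximation. We regard a matrix coefficient of a representation with weights in $[0;h]$ as a polynomial of degree $h$ on $G$. We attach periods to it, linearly, and bound them in terms of $h$ and of its supremum norm (\S\ref{periods}). The periods of the approximations of $T$ then converge to periods of $T$ (\S\ref{limit}). This step relies on the results of Kisin, T.~Liu and Bhatt--Scholze recalled in \S\ref{notation}.

The second step shows that tame characters reach these bounds. We realize such a character modulo $p^n$ inside an explicit $\phi$-module of infinite rank, using Newton interpolation. We then truncate this module and join its two ends (\S\ref{examples}). The Frobenius of the result is only approximately integral, and \S\ref{models} shows how to correct it.

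\begin{rema}
Two finer questions are not settled here. Theorem \ref{A} leaves open the range $h(n)=n/c_K+o(\log n)$ when $n-c_Kh(n)$ does not tend to $+\infty$. Theorem \ref{B} determines the leading term of the threshold but not the next one.
\end{rema}

\section{Reminders and notation}\label{notation}

\subsection{The ring $A$ and its completions}
We refer to \cite{Fo94} and \cite[Ch.~1]{FF18} for the rings below. Let $C$ be the completion of $\overline K$, let $F$ be the maximal absolutely unramified subfield of $K$, and let $\chi$ be the cyclotomic character. Let $A=W(\OO_C^\flat)$, with its Frobenius $\phi$ and the map $\theta:A\to\OO_C$. Fix a uniformizer $\pi$ with Eisenstein polynomial $E$, and compatible roots $\pi^a$ for $a\in\QQ_{\geq0}$. They define Teichm\"uller elements $u^a\in A$ with $\theta(u^a)=\pi^a$. Let $q\in A$ be the Teichm\"uller lift of a compatible system of primitive $p^n$-th roots of unity, and put
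\[ \mu=q-1,\quad \nu=\phi^{-1}(\mu),\quad \xi=\mu/\nu,\quad \xi_k=\phi^k(\xi),\quad t=\log q,\quad \ell=\log(u/\pi)\in\bdR^+. \]
Both $\xi$ and $E(u)$ generate $\ker\theta$. The $\xi_k$ are pairwise non-associate prime elements, and for $k\geq1$, $\xi_k$ is the $p^k$-th cyclotomic polynomial in $q$. The Kummer cocycle $\kappa:G\to\Zp$ is defined by $g(u)=q^{\kappa(g)}u$. It is surjective and open, and $g(\ell)=\ell+\kappa(g)t$.

Normalize the valuation $v^\flat$ of $C^\flat$ by $v^\flat(u\bmod p)=1$. For $r>0$, the formula $v_r(\sum p^i[x_i])=\inf_i(i+rv^\flat(x_i))$ defines a $G$-invariant valuation on $A$, and $v_r\circ\phi=v_{pr}$. The valuation of a matrix is the minimum over its entries. We have $v_r(\xi)=\min(1,er)$ and $\nu=\phi^{-j}(\nu)\prod_{i=1}^j\phi^{-i}(\xi)$. Letting $j\to\infty$ gives
\begin{equation}\label{vnu}
v_r(\nu)=\sum_{i\geq1}\min(1,er/p^i),\qquad v_r(\mu)=\sum_{i\geq0}\min(1,er/p^i),\qquad c_K=v_{p/(p-1)}(\nu).
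\end{equation}
It follows from the definition that
\begin{equation}\label{ideal}
x\in A,\quad v_r(x)\geq n-1+r\beta\quad\Longrightarrow\quad x\in(p^n,u^\beta).
\end{equation}

Let $\cF_r$ be the completion of $\operatorname{Frac}A$ for $v_r$, and let $B_r^+$ be the closure of $A[1/p]$ in it. Frobenius induces an isometry $B^+_{pr}\to B_r^+$. Let $\amax$ be the $p$-adic completion of $A[\xi/p]=A[u^e/p]$, and put $B=\amax[1/p]\subset\bdR^+$. Then $B=B^+_{\max}=B^+_{1/e}$, and $B_r^+$ injects continuously in $B$ if $r\leq1/e$. Crystalline and semi-stable representations can be defined with $B[1/t]$ and $B[1/t][\ell]$, where $N=d/d\ell$. Moreover $B[1/t]^{\phi=1}\cap\bdR^+=\Qp$. For $k\geq1$ the elements $\xi_k/p$ are units of $\amax$. They tend to $1$, and their product is $t/\mu$.

\subsection{Breuil--Kisin modules}
We start with a well-known lemma.

\begin{lemm}\label{bkf}
Suppose that $\Phi$ and $\xi^h\Phi^{-1}$ belong to $\Mat(A)$. There exists $M\in\GL(W(C^\flat))$ with $\phi(M)=M\Phi$. For any such $M$, the matrices $M$ and $\nu^hM^{-1}$ belong to $\Mat(A)$.
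\end{lemm}

\begin{proof}
The matrix $M$ exists because $C^\flat$ is algebraically closed. Suppose that $M=M'+p^nM''$ with $M'\in\Mat(A)$. Then $\phi(M'')-M''\Phi\in\Mat(A)$, so the valuation $v$ of $M''\bmod p$ satisfies $pv\geq\min(v,0)$. Hence $v\geq0$, and $M\in\Mat(A)$ by induction on $n$. The same argument applies to $Z=\nu^hM^{-1}$, since $\phi(Z)=\xi^h\Phi^{-1}Z$.
\end{proof}

Let $\gS=\OO_F[[u]]\subset A$. Let $L$ be a $G$-stable lattice in a semi-stable representation $V$ of dimension $d$ with weights in $[0;h]$. Fix a basis of $L$, and let $\rho(g)$ be the matrix of $g$.

\begin{theo}\label{kisin}
There is a matrix $M\in\Mat(A)\cap\GL(W(C^\flat))$, whose columns form a basis of the Breuil--Kisin module $\gM\subset A\otimes L$, with the following properties.
\begin{enumerate}
\item $\phi(M)=M\Phi$, where $\Phi$ and $E(u)^h\Phi^{-1}$ belong to $\Mat(\gS)$.
\item There is a unique $Y\in\Mat(F[[u]])$ with $Y(0)=1$ and $\Phi\phi(Y)=Y\Phi(0)$, and it converges on the open unit disc. The columns of $MY\exp(\ell N)$ form a basis of $D_{\st}(V)$, where $N\in\Mat(F)$ is the matrix of the monodromy operator in this basis.
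\item The $A$-span of $\gM$ is stable under $G$.
\item If $V$ is crystalline, then $\gM$ is the value at the prism $(\gS,E)$ of a prismatic $F$-crystal in vector bundles on $\OO_K$.
\end{enumerate}
\end{theo}

For (1)--(3), see \cite[\S\S1.2, 1.3, 2.1]{Ki06} and \cite[\S\S2.3, 3]{Li10}, as well as \cite{Ga23}. Statement (4) is \cite[Theorem 1.2 and \S7]{BS23}. Taking determinants in (2) shows that $Y$ is invertible on the disc $|u|<|\pi|$. In particular $v_r(Y^{\pm1}-1)\geq r-O(1)$ as $r\to\infty$. If $X=MY$, then
\begin{equation}\label{eqX}
\phi(X)=X\Phi(0),\qquad N\Phi(0)=p\,\Phi(0)\phi(N),\qquad \rho(g)g(X)\exp(\kappa(g)tN)=X.
\end{equation}
Finally $N^{h+1}=0$, because the slopes of $D_{\st}(V)$ lie in $[0;h]$.

\section{The periods of a matrix coefficient}\label{periods}

\subsection{Integrality of $Y$ and $N$}

\begin{lemm}\label{integral}
We have $pN\in\Mat(\OO_F)$. If $V$ is crystalline and $r=p/(p-1)$, then $v_r(Y^{\pm1})\geq0$.
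\end{lemm}

\begin{proof}
Choose $g$ with $\kappa(g)=1$, and write $\rho(g)g(M)=MU$ with $U\in\GL(A)$. By \eqref{eqX}, $\exp(-tN)=Y^{-1}Ug(Y)$. If $j\geq1$, then $\theta\phi^j(Y)\in\GL(K)$ and $\theta\phi^j(t)=0$, so that $\theta\phi^j(U)=1$. The common kernel of the $\theta\phi^j$, $j\geq0$, is $\mu A$ by \cite[5.1.3]{Fo94}. Hence $U\equiv1\bmod\nu$. Since $v_r(\nu)$ tends to infinity like $\log_pr$, we get $v_r(\exp(-tN)-1)\geq v_r(\nu)\geq1$ for $r\gg0$. Taking the logarithm gives $v_r(tN)\geq v_r(\nu)=v_r(t)-1$, which is the first assertion.

Now let $V$ be crystalline and $r=p/(p-1)$. Let $\ga$ be the set of series $\sum_{j\geq1}a_ju^j\in F[[u]]$ with $v_p(a_j)+rj\geq1/(p-1)$ for all $j$, and let $R=\OO_F\oplus\ga$. This is a $p$-adically complete ring containing $\gS$ and $u/p$. We have $\ga^p\subset p\ga$ and $\phi(\ga)\subset p\ga$. So $\phi$ lifts Frobenius on $R$, the element $E(u)/p$ is a unit, and $(R,p)$ is a prism. The maps $u\mapsto u$ and $u\mapsto0$ from $(\gS,E)$ to $(R,p)$ induce the same map $\OO_K\to R/p$. The crystal property therefore gives a $\phi$-equivariant isomorphism $R\otimes_{\OO_F}\gM/u\simeq R\otimes_{\gS}\gM$, equal to the identity at $u=0$. Its matrix is $Y$ by uniqueness, so $Y\in\GL(R)$.
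\end{proof}

\subsection{The maps $P_i$}
Fix $r>0$. For a matrix $Z$, write $Z_1=Z\otimes1$ and $Z_2=1\otimes Z$. Put
\[ P_i(V)=X_1N^iX_2^{-1}\in\Mat(B_r^+\widehat\otimes_F\cF_r)\qquad(i\geq0). \]
We still write $v_r$ for the tensor product valuation. The matrix $X$ is that of the comparison isomorphism for $V$, specialized at $\ell=0$. Hence $P_i(V)$, as an endomorphism of $(B_r^+\widehat\otimes_F\cF_r)\otimes V$, is functorial in $V$.

Let $\cC_h^{\st}$ be the $\Zp$-module of those functions $\psi:G\to\Zp$ which can be written as $\psi(g)=\langle\delta,gv\rangle$, with $v\in V$, $\delta\in V^*$ and $V$ semi-stable with weights in $[0;h]$. Define $\cC_h^{\cris}$ similarly. Put $P_i(\psi)=\langle\delta,P_i(V)v\rangle$. If $\psi=0$, then $\delta$ kills the subrepresentation generated by $v$. Functoriality thus shows that $P_i(\psi)$ depends only on $\psi$, and linearly. We have $P_i(\psi)=0$ for $i>h$, and for $i>0$ if $\psi\in\cC_h^{\cris}$.

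\begin{prop}\label{bound}
Let $h\geq1$.
\begin{enumerate}
\item If $r=p/(p-1)$ and $\psi\in\cC_h^{\cris}$, then $v_r(P_0(\psi))\geq-c_Kh$.
\item Let $r=(p-1)/(e\ln p)$. For every $m\in\NN$ there is a constant $C_m$, independent of $h$, such that $v_r(P_i(\psi))\geq mi-\Psi(h)-C_m$ for all $i$ and all $\psi\in\cC_h^{\st}$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $v$ generates $V$, and take $L=\Zp[G]v$. Then $\delta(L)\subset\Zp$, so it is enough to bound the matrix $P_i(V)$. In case (1), Lemmas \ref{bkf} and \ref{integral} give $v_r(X)\geq0$ and $v_r(X^{-1})\geq-hv_r(\nu)=-c_Kh$.

In case (2) we may assume that $i\leq h$. Let $\phi$ act on both tensor factors, and put $\Pi_n=p^{ni}\phi^n(M_1N^iM_2^{-1})$. By \eqref{eqX}, $P_i(V)=p^{ni}\phi^n(M_1Y_1N^iY_2^{-1}M_2^{-1})$ for all $n$. Hence $v_r(P_i(V)-\Pi_n)\geq p^nr-O(n)$, and $\Pi_n\to P_i(V)$. Next,
\[ \Pi_{n+1}-\Pi_n=p^{ni}\phi^n\Big(M_1\big[p^i(\Phi_1-\Phi(0))\phi(N^i)-N^i(\Phi_2-\Phi(0))\big]\phi(M)_2^{-1}\Big). \]
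The matrices $pN$, $(\Phi-\Phi(0))/u$ and $\mu^h\phi(M)^{-1}$ are integral, and $v_{p^nr}(\mu)\leq n+1+1/\ln p$ by \eqref{vnu}. Therefore
\begin{equation}\label{step}
v_r(\Pi_{n+1}-\Pi_n)\geq(n-1)i+p^nr-h(n+1+1/\ln p).
\end{equation}
Put $y=p^n(p-1)/(eh)$. Since $1-y\leq-\ln y$, we have
\[ h(n+1+1/\ln p)-p^nr=h(n+1)+h(1-y)/\ln p\leq h\log_p(p^{n+1}/y)=\Psi(h). \]
So \eqref{step} is at least $mi-\Psi(h)$ if $n>m$. The differences with $n\leq m$, and $\Pi_0$ itself, have valuation at least $-i-h(m+3)\geq mi-(2m+4)h$. We conclude because $\Psi(h)-(2m+4)h$ is bounded below.
\end{proof}

\section{Passage to the limit}\label{limit}

\subsection{Construction of periods}
We prove part (1) of Theorems \ref{A} and \ref{B} together, with $r$ as in the corresponding case of Proposition \ref{bound}. Replacing $K$ by the completion of its maximal unramified extension preserves $e$ and the hypotheses, and does not change the conclusions. So we assume, until the end of \S\ref{liouville}, that the residue field is algebraically closed. Let $V=T[1/p]$ have dimension $d$.

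A power series over a Banach space is \emph{entire} if its radius of convergence is infinite. A \emph{solution} over $B_r^+$ is an entire series $w(z)$, with coefficients in $B_r^+\otimes V$, such that
\[ (gw)(z+\kappa(g)t)=w(z)\qquad\text{for all }g\in G. \]
Here $g$ acts on the coefficients.

\begin{prop}\label{solutions}
There are $d$ solutions over $B$ whose matrix $\cW(z)$ satisfies $\det\cW(0)\neq0$. In the crystalline case they can be taken constant.
\end{prop}

\begin{proof}
Let $h(n)=\max(1,h_T(n))$, for $n\gg0$. Let $\psi(g)=\langle\delta,gv\rangle$, with $v\in T$ and $\delta\in\operatorname{Hom}(T,\Zp)$. Write $T/p^n$ as a quotient of a lattice with weights in $[0;h(n)]$, and lift $v$ and $\delta$ to this lattice and its dual. This gives $\psi_n\in\cC_{h(n)}$ with $\psi_n\equiv\psi\bmod p^n$. Then $\psi_{n+1}-\psi_n\in p^n\cC_{h'}$, where $h'=\max(h(n),h(n+1))$. By Proposition \ref{bound} and the hypothesis, the polynomials $\sum_iP_i(\psi_n)z^i/i!$ converge, uniformly on every disc, to an entire series. For the same reason, the limit does not depend on the choice of the $\psi_n$, and so it is linear in $\psi$.

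Applying this to the entries of the matrix $\rho$ of $T$, we get an entire matrix $P(z)$ over $B_r^+\widehat\otimes_F\cF_r$. The last identity in \eqref{eqX} relates the periods of $\psi_n$ to those of its left translates. In the limit, it gives
\[ \rho(g)\cdot\big((g\otimes1)P\big)(z+\kappa(g)t_1)=P(z). \]
The multiplication map $B_r^+\widehat\otimes_F\cF_r\to\cF_r$ sends $P_0(\psi_n)$ to $\psi_n(1)$, so it sends $P(0)$ to the identity matrix.

For every continuous $F$-linear form $\lambda$ on $\cF_r$, the columns of $(1\otimes\lambda)P(z)$ are solutions over $B_r^+$. Their values at $0$ span $\cF_r^d$. Indeed, suppose that a row vector $a$ kills them all. Then $(a\otimes1)P(0)$ is killed by every $1\otimes\lambda$. It is therefore zero, since a Banach space over the discretely valued field $F$ has an orthonormal basis for an equivalent norm. Applying the multiplication map gives $a=0$.

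Finally, if $w(z)$ is a solution over $B_r^+$, then $(\phi^jw)(p^jz)$ is a solution over $B^+_{r/p^j}$, which is contained in $B$ for $j\gg0$.
\end{proof}

A constant solution is an element of $(B\otimes V)^G$, so Theorem \ref{A}(1) is proved. For Theorem \ref{B}(1), we must show that $\cW(z)$ is a polynomial.

\subsection{A Liouville theorem}\label{liouville}
The next proof adapts Fontaine's argument for the transcendence of $\ell$ in \cite[\S4.3]{Fo94}.

\begin{lemm}\label{entire}
Let $\Delta(z)$ be an entire series over $B$, and let $j\geq0$.
\begin{enumerate}
\item If the coefficients of $\Delta$ lie in $t^j\bdR^+$, then $\theta(t^{-j}\Delta)$ is entire over $C$.
\item If $\Delta(z+\ell)\in t^jK[[z]]$ inside $\bdR^+[[z]]$, then $\Delta$ is constant.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $\eta=u/\pi-1$. Let $S\subset\bdR^+$ be the ring of sums $\sum_{i\geq0}a_i\eta^i$ with $a_i\in\OO_K\otimes_{\OO_F}A$. The kernel of $\theta$ on $\OO_K\otimes_{\OO_F}A$ is generated by $u-\pi=\pi\eta$. Induction on the order of vanishing gives
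\[ S\cap t^j\bdR^+=\eta^jS,\qquad S\cap K[[\eta]]=\OO_K[[\eta]]. \]
Since $E(u)/p\in\eta\OO_K[\eta]$, we have $\amax\subset S$, and (1) follows.

An element of $S$ is a unit when its image under $\theta$ is a unit. We have $\xi=\sum_{i<p}(1+\nu)^i=\nu^{p-1}+pa$ with $a\in A^\times$, so $\nu^{p-1}/p\in S^\times$. As $t/\mu\in\amax^\times$, it follows that $t/E(u)$ is a unit of $S[1/p]$.

In case (2), write $\Delta(z)=t^j\Theta(z-\ell)$ with $\Theta\in K[[z]]$. Then $\Theta=\theta(t^{-j}\Delta)$ is entire by (1). Setting $z=0$, we find that
\[ E(\pi(1+\eta))^j\,\Theta(-\log(1+\eta))\in S[1/p]\cap K[[\eta]]=\OO_K[[\eta]][1/p]. \]
Gauss norms are multiplicative, so $\Theta(-\log(1+\eta))$ is bounded on the disc $|\eta|<1$. The logarithm maps this disc onto $C$. Hence $\Theta$ is bounded, and therefore constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
If $w$ is a solution, the coefficients of $w(z+\ell)$ are fixed by $G$. Let $\Delta(z)\neq0$ be the determinant of $d$ solutions. Then $\Delta(z+\ell)$ has coefficients in $(\bdR^+\otimes\det V)^G$. So the character $\det V$ is de Rham, and some power $(\det V)^m$ equals $\chi^{-j}$ with $j\geq0$. Lemma \ref{entire}, applied to $\Delta^m$, shows that $\Delta$ is a constant. This constant lies in the $K$-line $\ddR(\det V)$.

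The derivative of a solution is a solution. By Cramer's rule, $\mathcal N=\cW^{-1}\,d\cW/dz$ therefore belongs to $\Mat(K)$, and $\cW(z)=\cW(0)\exp(z\mathcal N)$. Hence $\det\cW(0)\cdot\exp(z\mathcal N)$ is entire over $B$. By Lemma \ref{entire}(1), $\exp(z\mathcal N)$ is entire over $K$, so $\mathcal N$ is nilpotent. The columns of $\cW(\ell)$ are then $d$ independent elements of $(B[\ell]\otimes V)^G$.
\end{proof}

\subsection{Limits of constant rank}

\begin{proof}[Proof of Theorem \ref{C}]
Fix a finite Galois extension $K'/K$ such that $G_{K'}$ acts trivially on $T/12p$. For $n>3$, the pair $(T,T_n)$ defines a free representation over
\[ \OO_n=\{(x,y)\in\Zp^2:x\equiv y\bmod p^{n-3}\}, \]
on which $G_{K'}$ acts trivially modulo $12p$. We apply Sen's method with coefficients \cite[\S\S3.3, 4.1]{BC08}, whose constants do not depend on the coefficient ring. It provides a finite extension $K''/K'$ and an integer $a$, both independent of $n$, such that the Sen operator of this representation has a matrix in $p^{-a}\Mat(\OO_n\otimes\OO_{K''})$.

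Let $\sigma_n$ be the sum of the squares of the weights of $T_n$. Taking the trace of the square of the Sen operator gives $\sigma_{n+1}\equiv\sigma_n\bmod p^{n-3-2a}$. Since $0\leq\sigma_n=o(p^n)$, the sequence $\sigma_n$ is eventually constant. The weights are thus bounded, and Theorems \ref{A} and \ref{B} (or \cite{Li07}) apply after a twist.

For the last assertion, put $y(g)=\log\chi(g)^{p(p-1)}\in p^2\Zp$ and $j=\lceil n/2\rceil$. The representation
\[ g\mapsto\exp\Big(y(g)\begin{pmatrix}0&1\\p^{2j}&0\end{pmatrix}\Big) \]
is a lattice in $\chi^{p^{j+1}(p-1)}\oplus\chi^{-p^{j+1}(p-1)}$. It is congruent modulo $p^n$ to $\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$, which is not Hodge--Tate.
\end{proof}

\section{From approximate $\phi$-modules to lattices}\label{models}

Let $D$ be a $(\phi,N)$-module of dimension $d$ over $F$, with $\phi$ bijective and with trivial action of $G$. Then $D_B=(B[\ell]\otimes_FD)^{N=0}$ is a free $B$-module of rank $d$, with commuting actions of $\phi$ and $G$.

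\begin{defi}
A \emph{model} of height $h$ and precision $k$ on $D$ consists of a basis $\ee=(\ee_1,\dots,\ee_d)$ of $D_B[1/t]$, of integers $w_1,\dots,w_d\in[0;h]$, called the weights of the $\ee_i$, and of a matrix $U\in\GL(A)$. With $\Lambda=\operatorname{Diag}(\xi^{w_1},\dots,\xi^{w_d})$, we require that:
\begin{enumerate}
\item[(M1)] $\ee\Lambda$ is a basis of $D_B$;
\item[(M2)] $\MM=\bigoplus A\ee_i$ is stable under $G$;
\item[(M3)] $\phi(\ee)=\ee\Lambda(U+\eps)$ with $\eps\in p^k\Mat(\amax)$.
\end{enumerate}
We write $\phi_\MM$ for the semilinear endomorphism of $\MM$ with matrix $\Phi=\Lambda U$.
\end{defi}

Below, $u^{\beta}\MM/p^n$ denotes the submodule $u^\beta(\MM/p^n\MM)$ of $W_n(C^\flat)\otimes_A\MM$.

\begin{prop}\label{correct}
Given $n,h,\beta\geq1$, there exists $k$ with the following property. Let $\MM$ be a model of height $h$ and precision $k$, let $T$ be a $\Zp$-representation, and let $y:T\to u^{-\beta}\MM/p^n$ be a $\Zp$-linear map such that:
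\begin{enumerate}
\item[(a)] $\phi_\MM(y(\alpha))-y(\alpha)$ and $g(y(\alpha))-y(g\alpha)$ lie in $u^{eh+1}\MM/p^n$, for all $\alpha\in T$ and $g\in G$;
\item[(b)] if $\alpha\notin pT$, then $y(\alpha)\bmod p$ does not lie in $u\MM/p$.
\end{enumerate}
Then $h_T^{\st}(n)\leq h$. If $N=0$ on $D$, then $h_T^{\cris}(n)\leq h$.
\end{prop}

\begin{proof}
Choose $k$ so that $k'=k-2h-1$ is at least $n+\beta+h+1$.

\emph{Step 1: correcting Frobenius.} We use a successive approximation, in the spirit of \cite{GeL12}. If $x$ is $\xi$ or $u^e$, then $p^j\amax\subset A+x^j\amax$. Put $m_0=h+1$ and $m_{j+1}=pm_j-h$, so that $m_j\to\infty$. Since $u^e\in p\amax$, we get
\[ p^{2h+1}\amax\subset A+\xi^hu^{em_0}\amax,\qquad \phi(u^{em_j}\amax)\subset u^{em_{j+1}}(A+\xi^h\amax). \]
Suppose that in some basis the matrix of $\phi$ is $\Phi^{(j)}(1+\alpha_j+\xi^h\beta_j)$, where
\[ \Phi^{(j)}\in\Lambda\GL(A),\qquad\alpha_j\in p^{k'}\Mat(A),\qquad\beta_j\in p^{k'}u^{em_j}\Mat(\amax). \]
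By the first inclusion, this holds for $j=0$ in the basis $\ee$, with $\Phi^{(0)}=\Phi$. Put $\Phi^{(j+1)}=\Phi^{(j)}(1+\alpha_j)$ and $\eta_j=\Phi^{(j)}\beta_j\,\xi^h(\Phi^{(j+1)})^{-1}$. Then $\eta_j\in p^{k'}u^{em_j}\Mat(\amax)$, and the matrix of $\phi$ equals $(1+\eta_j)\Phi^{(j+1)}$. If we multiply the basis by $1+\eta_j$, this matrix becomes $\Phi^{(j+1)}(1+\phi(\eta_j))$. By the second inclusion it has the required form, with $\alpha_{j+1}\in p^{k'}u^{em_{j+1}}\Mat(A)$.

The process converges. We obtain a basis $\ee'=\ee H$, with $H\in1+p^{k'}\Mat(\amax)$, in which $\phi$ has a matrix $\Phi'\in\Phi\cdot(1+p^{k'}\Mat(A))$.

\emph{Step 2: the representation.} Choose $M$ with $\phi(M)=M\Phi'$ as in Lemma \ref{bkf}. It is invertible over $B[1/t]$ and over $\bdR^+$, because $\nu$ is. So $\mathbf v=\ee'M^{-1}$ is a basis of $D_B[1/t]$ fixed by $\phi$. Write $g(\ee)=\ee U_g$ with $U_g\in\GL(A)$. Then $g(\mathbf v)=\mathbf v\rho(g)$, where
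\begin{equation}\label{rho}
\rho(g)g(M)=MH^{-1}U_g\,g(H)\equiv MU_g\mod p^{k'}\Mat(\amax).
\end{equation}
The entries of $\rho(g)$ lie in $B[1/t]^{\phi=1}\cap\bdR^+=\Qp$. So $\mathbf v$ spans a $\Qp$-representation $V$, which is continuous because $t^hV$ lies in the Banach representation $D_B$. We have $B[1/t][\ell]\otimes V=B[1/t][\ell]\otimes D$. Hence $V$ is semi-stable, and crystalline if $N=0$. Its weights lie in $[0;h]$, since $\ee$ is a basis of $\bdR^+\otimes V$ and $\ee\Lambda$ is a basis of $\bdR^+\otimes D$.

By \eqref{rho}, the entries of $g(\nu)^h\rho(g)$ lie in $A+p^{k'}\amax$. If an entry of $\rho(g)$ were not in $\Zp$, we would get $\nu^h\in pA+p^{k'}\amax$. Then \eqref{ideal}, with $r=1/e$, would give $\nu^h\in(p,u^{ek'})$. This is false, as $v^\flat(\nu\bmod p)=e/(p-1)$ and $k'>h$. So the $\Zp$-span $L$ of $\mathbf v$ is stable under $G$. Now \eqref{rho} and \eqref{ideal} show that $\rho(g)g(M)\equiv MU_g$ modulo the ideal $(p^n,u^{\beta+eh+1})$ of $A$.

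\emph{Step 3: the embedding.} View $y(\alpha)$ as a column vector, and put $y'(\alpha)=My(\alpha)\in W_n(C^\flat)\otimes L$. Let $J=u^{eh+1}(A/p^n)\otimes L$. By (a) and the congruences above, $y'$ is $\phi$-invariant and $G$-equivariant modulo $J$. The map $\phi-1$ is bijective on $J$. Hence there is a unique $y_0(\alpha)\in L/p^n$ congruent to $y'(\alpha)$ modulo $J$, and $y_0:T/p^n\to L/p^n$ is linear and equivariant. If $y_0(\alpha)\equiv0\bmod p$, then $y(\alpha)\bmod p$ lies in $\nu^{-h}u^{eh+1}\MM/p\subset u\MM/p$. So (b) shows that $y_0$ is injective modulo $p$. It is therefore injective.
\end{proof}

\section{Approximation of tame characters}\label{examples}

\subsection{The representations $T(f)$}
Let $f\geq2$, and put $a_j=p^j/(p^f-1)$ for $j\geq0$. Define $\omega(g)$ by
\[ g(u^{a_0})=\omega(g)\,q^{a_0\kappa(g)}u^{a_0}. \]
Then $\omega$ is a cocycle with values in the $(p^f-1)$-th roots of unity of $W(\mathbf F_{p^f})\subset A$. Let $T(f)$ be $W(\mathbf F_{p^f})$, with $g$ acting by $\alpha\mapsto\omega(g)^{-1}g(\alpha)$. This representation has finite image, and inertia acts through a character of order $p^f-1>1$. So $T(f)$ is not semi-stable. The goal of this section is the following theorem.

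\begin{theo}\label{tame}
Let $n,h,m,I\geq1$ be integers.
\begin{enumerate}
\item If $n\leq c_Kh-\frac1f\log_ph-4$, then $h^{\cris}_{T(f)}(n)\leq h$.
\item If $n\leq mI\,(\log_p(mI)-2m-1)$, then $h^{\st}_{T(2)}(n)\leq(m+1)I-1$.
\end{enumerate}
\end{theo}

Theorem \ref{A}(2) follows from (1) by taking $f$ large. For fixed $m$, (2) gives $\limsup_n h^{\st}_{T(2)}(n)\log_p(n)/n\leq1+1/m$. Since $m$ is arbitrary, Theorem \ref{B}(2) follows.

In both constructions we use symbols $x^a$, $a\in\QQ_{\geq0}$, which are fixed by $G$ and satisfy $x^ax^b=x^{a+b}$ and $\phi(x^a)=x^{pa}$. Convergence in $W_n(C^\flat)=(A/p^n)[1/u]$ is $u$-adic.

\subsection{The crystalline case}
Let $\cP=\bigoplus_aAx^a$. For $a=b+j$ with $0\leq b<1$ and $j\in\NN$, put
\[ w_k(a)=\min(h,\lfloor a/p^k\rfloor),\qquad d_a=\prod_{k\geq0}\xi_k^{w_k(a)},\qquad \ee_a=\frac{x^b}{d_a}\prod_{0\leq i<j}(x-q^iu). \]
These are variants of the $q$-divided powers used in prismatic cohomology \cite{BS22}, with the order of each pole cut off at $h$. Let $\MM_\infty=\bigoplus_aA\ee_a$. We view an element of $\MM_\infty$ as a function of $\sigma\in G$ by substituting $\sigma(u^a)$ for $x^a$.

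\begin{lemm}\label{infinite}
The module $\MM_\infty$ is stable under $G$, its elements take values in $A$, and $\phi(\MM_\infty)=\bigoplus_aA\,\xi^{w_0(a)}\ee_a$.
\end{lemm}

\begin{proof}
Let $A_{(k)}$ be the localization of $A$ at the prime $(\xi_k)$, and put
\[ \MM_{(k)}=\sum_{i=0}^h\Big(\frac{x^{p^k}-u^{p^k}}{\xi_k}\Big)^i\,A_{(k)}\otimes_A\cP. \]
This module has an $A_{(k)}$-basis made of the elements $x^{a'}(x^{p^k}-u^{p^k})^l/\xi_k^{\min(h,l)}$, with $0\leq a'<p^k$ and $l\in\NN$. The product of $p^k$ consecutive factors $x-q^iu$ is congruent to $x^{p^k}-u^{p^k}$ modulo $\xi_k$. Hence $\ee_a\in\MM_{(k)}$, and comparing leading terms shows that the $\ee_a$ also form a basis. Therefore
\[ \MM_\infty=\cP[1/\xi_0,1/\xi_1,\dots]\cap\bigcap_{k\geq0}\MM_{(k)}. \]
The first two assertions follow, because $g(u^{p^k})\equiv u^{p^k}\bmod\xi_k$. Moreover $\phi(\cP)=\cP$ and $\phi(\MM_{(k)})=\MM_{(k+1)}$. So $\phi(\MM_\infty)$ consists of the elements of $\MM_\infty$ without a pole at $\xi$, which is the third assertion.
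\end{proof}

For $c\in\Zp$, let $\binom cj_q\in\Zp[[\mu]]$ be the Gaussian binomial coefficient, extended by continuity in $c$ (see \cite{Co00}). Gauss's interpolation formula gives, for $i\in\NN$,
\begin{equation}\label{gauss}
q^{ci}=\sum_{j\geq0}\binom cj_q\,\prod_{0\leq l<j}(q^i-q^l).
\end{equation}

\begin{lemm}\label{decay}
Let $b\in\{a_0,\dots,a_{f-1}\}$, and let $n$ be as in Theorem \ref{tame}(1). Then $u^{-b-j}\binom{-b}j_qd_{b+j}$ tends to $0$ in $W_n(C^\flat)$ as $j\to\infty$.
\end{lemm}

\begin{proof}
Let $k\geq0$ be minimal such that $j'=\lfloor j/p^k\rfloor\leq h$, and let $r=p/(p-1)$. Then
\[ \phi^{-k}(\nu^hd_{b+j})=\nu^h\prod_{i\geq0}\xi_i^{\lfloor j'/p^i\rfloor}. \]
This element has valuation $c_Kh+rj'-s_p(j')/(p-1)$ for $v_r$, where $s_p$ is the sum of the digits in base $p$. Note that $s_p(j')/(p-1)$ is at most the number of nonzero digits of $j'$.

For $i\geq1$, the element $\xi_i$ divides $\binom cj_q$ when $(j\bmod p^i)>(c\bmod p^i)$. This is seen by counting cyclotomic factors if $c\in\NN$, and it extends by continuity. In particular, $\xi_{k+i+1}$ divides $\binom{-b}j_q$ if the digit of index $i$ of $j'$ is nonzero and the digit of index $k+i$ of $-b$ is zero. The nonzero digits of $-b$ occur at one index in $f$, and $j'$ has at most $\log_ph+1$ digits. So all but at most $\frac1f\log_ph+1$ of the nonzero digits of $j'$ contribute such a factor. Since $v_r(\xi_{i+1})=1$ and $r\leq2$, we obtain
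\[ v_r\Big(\phi^{-k}\Big(\nu^h\binom{-b}j_qd_{b+j}\Big)\Big)\geq c_Kh+rj'-\tfrac1f\log_ph-1\geq n-1+r(j'+2). \]
By \eqref{ideal}, $\nu^h\binom{-b}j_qd_{b+j}\in(p^n,u^{p^k(j'+2)})$. As $b+j\leq p^k(j'+1)$, the element in the statement lies in $\nu^{-h}u^{p^k}A/p^n$. Finally, $k\to\infty$ with $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}(1)]
\emph{The map $y$.} For $0\leq b<1$, let $\widehat\MM_b$ be the module of series $\sum_jc_j\ee_{b+j}$ with $c_j\to0$ in $W_n(C^\flat)$. By Lemma \ref{infinite}, it is stable under $G$, and $\phi$ maps it to $\widehat\MM_{b'}$, where $b'$ is the fractional part of $pb$. Its elements define continuous functions $Z:G\to W_n(C^\flat)$, and
\[ (\phi Z)(\sigma)=\phi(Z(\sigma)),\qquad (gZ)(\sigma)=g(Z(g^{-1}\sigma)). \]
An element of $\widehat\MM_b$ is determined by its function. Indeed, if $\kappa(\sigma)=i\in\NN$, then $\ee_{b+j}(\sigma)$ is zero for $j>i$ and is a unit of $W_n(C^\flat)$ for $j=i$.

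For $0\leq l<f$ and $b=a_l$, Lemma \ref{decay} allows us to put
\[ y_l=\sum_{j\geq0}u^{-b-j}\binom{-b}j_qd_{b+j}\,\ee_{b+j}\in\widehat\MM_b. \]
By \eqref{gauss}, $y_l(\sigma)=\omega(\sigma)^{p^l}$ when $\kappa(\sigma)\in\NN$, and hence for all $\sigma$ by continuity. It follows that $g(y_l)=\omega(g)^{-p^l}y_l$ and $\phi(y_l)=y_{l+1}$, with indices modulo $f$. So $\alpha\mapsto\sum_l\phi^l(\alpha)y_l$ is a $G$-equivariant map on $T(f)$ with $\phi$-invariant values.

Define $y$ by truncating the series $y_l$ so far out that all omitted coefficients lie in $u^{eh+1}A/p^n$. Then $y$ satisfies condition (a) of Proposition \ref{correct} in $\MM_\infty$. It satisfies (b), because the coefficient of $\ee_{a_0}$ in $y(\alpha)$ is $\alpha u^{-a_0}$. It remains to place this fixed $y$ in models of arbitrarily high precision.

\emph{Truncation.} For $R\geq1$, put
\[ \Sigma_0=\tfrac1{p^f-1}\ZZ\cap[0;p^R),\qquad\Sigma=\bigcup_{i=0}^Rp^{-i}\Sigma_0,\qquad\Sigma'=\Sigma\cap[0;p^{R-1}). \]
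Fix $R$ such that $y$ only involves vectors $\ee_a$ with $a\in\Sigma'$. The three sets $\Sigma$, $\Sigma'$ and $p\Sigma'=\bigcup_{i=0}^{R-1}p^{-i}\Sigma_0$ are stable under $a\mapsto a-1$ for $a\geq1$. For each of them, the span of the corresponding $\ee_a$ is therefore the set of elements of $\MM_\infty$ whose exponents lie in that set. So $\MM_\Sigma=\bigoplus_{a\in\Sigma}A\ee_a$ is stable under $G$, and
\begin{equation}\label{partial}
\phi\Big(\bigoplus_{a\in\Sigma'}A\ee_a\Big)=\bigoplus_{a\in p\Sigma'}A\,\xi^{w_0(a)}\ee_a.
\end{equation}
Choose a bijection $\iota:\Sigma\setminus\Sigma'\to\Sigma\setminus p\Sigma'$. The elements of its target are less than $1$, so $\ee_{\iota(a)}=x^{\iota(a)}$ and $w_0(\iota(a))=0$.

\emph{Joining the ends.} Let $J\geq1$ and $\Sigma^+=\bigcup_{i=0}^Jp^i\Sigma$. Put $D=\bigoplus_{a\in\Sigma^+}Fx^a$, with $N=0$. Define the Frobenius of $D$ by $x^a\mapsto x^{pa}$ if $pa\in\Sigma^+$, and by
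\[ x^{p^Ja}\mapsto p^{w(a)}x^{\iota(a)}\qquad\text{for }a\in\Sigma\setminus\Sigma',\text{ where }w(a)=\textstyle\sum_kw_k(a). \]
Let $\ee$ consist of the $\ee_a$ for $a\in\Sigma$, with weight $w_0(a)$, and of the $\phi^i(\ee_a)$ for $a\in\Sigma\setminus\Sigma'$ and $1\leq i\leq J$, with weight $0$.

The numerators of these vectors form a unitriangular basis of $A\otimes_{\OO_F}\bigoplus_{a\in\Sigma^+}\OO_Fx^a$, and the $\xi_k$ with $k\geq1$ are units of $B$. This gives (M1), and shows that each $x^a$, $a\in\Sigma^+$, lies in the $A$-span of $\ee\Lambda$. The $A$-span of $\ee$ is $\sum_{i=0}^J\phi^i(\MM_\Sigma)$, which gives (M2).

The Frobenius of $D$ agrees with the original one on all the basis vectors except the $\phi^J(\ee_a)$. It sends $\phi^J(\ee_a)$ into
\[ \phi^{J+1}(d_a)^{-1}\Big(p^{w(a)}x^{\iota(a)}+u^{p^{J+1}}\sum_{b\in\Sigma^+}Ax^b\Big). \]
As $J\to\infty$, we have $\phi^{J+1}(d_a)/p^{w(a)}\to1$ and $u^{p^{J+1}}\to0$ in $\amax$. So the image of $\phi^J(\ee_a)$ is $\ee_{\iota(a)}$, up to an error whose coordinates in $\ee\Lambda$ tend uniformly to $0$. Together with \eqref{partial}, this gives (M3) with a precision that tends to infinity. Since $\phi_\MM=\phi$ on the vectors occurring in $y$, Proposition \ref{correct} applies for $J\gg0$.
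\end{proof}

\subsection{The semi-stable case}
We now take $f=2$, $w=mI$ and $h=w+I-1$. Let $\ell'$ be a variable fixed by $G$, with $\phi(\ell')=p\ell'$ and $N(\ell')=1$, and let $N(x^a)=0$. Put $s=(\ell'-\ell)/t$. Then $Ns=0$, $\phi(s)=s$ and $g(s)=(s-\kappa(g))/\chi(g)$. The modules
\[ \cQ=\bigoplus_{i<I}A\,\nu^i\binom si,\qquad \cQ'=\phi(\cQ)=\bigoplus_{i<I}A\,\mu^i\binom si \]
are stable under $G$, because $g\binom si$ is a $\Zp$-linear combination of the $\binom s{i'}$ with $i'\leq i$. If $D$ is a sum of blocks $x^aF[\ell']_{<I}$ (polynomials of degree $<I$), then $D_B$ is the sum of the blocks $x^aB\cQ'$.

Let $\tau$ be the shift $s\mapsto s+1$. The operator $(\tau-1)/\mu$ is nilpotent on $\cQ'$. If $c\in\Zp$ is nonzero, then $(q^c-1)/\mu$ is the product of $\xi_1\cdots\xi_{v_p(c)}$ and a unit of $A$. Hence
\begin{equation}\label{auto}
(\tau-q^c)/\mu\text{ is an automorphism of }B\cQ',\text{ and of }\cQ'\text{ if }c\in\Zp^\times.
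\end{equation}

\subsubsection*{Divided differences}
Let $\HH$ (resp.\ $\HH'$) be the module of functions $\Zp\to A$ of the form $\sum_{i\geq0}c_i\nu^i\binom si$ (resp.\ $\sum_{i\geq0}c_i\mu^i\binom si$) with $c_i\in A$. Then $\phi(\HH)=\HH'\subset\HH$, and $\HH$ is stable under the action $(gZ)(s)=g\big(Z((s-\kappa(g))/\chi(g))\big)$.

For nodes $\zeta_0,\dots,\zeta_l\in1+\mu A$, possibly repeated, let $[\zeta_0,\dots,\zeta_l]$ be the divided difference of $\zeta\mapsto\zeta^s$ at these nodes, viewed as a function of $s$. It is a sum of terms $\zeta^sQ_\zeta(s)$, where $\deg Q_\zeta$ is less than the multiplicity of $\zeta$. We have $(\tau-\zeta_0)[\zeta_0,\zeta_1,\dots]=[\zeta_1,\dots]$. So if $\zeta$ has multiplicity $i+1$, then
\begin{equation}\label{component}
Q_\zeta=\zeta^{-i}\prod_{\zeta_{l'}\neq\zeta}(\zeta\tau-\zeta_{l'})^{-1}\binom si.
\end{equation}
Expanding $\zeta^s=\sum_i(\zeta-1)^i\binom si$ also shows that
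\begin{equation}\label{mahler}
[\zeta_0,\dots,\zeta_l]=\binom sl+\sum_{i>l}c_i\,\mu^{i-l}\binom si\qquad\text{with }c_i\in A.
\end{equation}

We treat the two parities of $j$ separately. For a fixed parity, we identify $\sum_jx^{a_j}Q_j(s)$ with the function $\sum_ju^{a_j}q^{a_js}Q_j(s)$. This identification is injective and compatible with $\phi$. The action of $g$ on the first expression is $\omega(g)^{-p^j}$ times its action on the function.

The \emph{window} of index $j$ is the list of nodes $q^{a_{j'}}$ with $j'\equiv j\bmod2$ and $\max(0,j-2m)\leq j'\leq j$, in increasing order of $j'$, each repeated $I$ times. Write its length as $w_j+I$. Thus $w_j\leq w$, with equality for $j\geq2m$. Let $\cE_j$ be the span, over $\operatorname{Frac}A$, of the functions $\zeta^ss^i$ with $\zeta$ in the window and $i<I$. If $\zeta_0,\zeta_1,\dots$ are the nodes of the window, then \eqref{mahler} shows that the $\nu^l[\zeta_0,\dots,\zeta_l]$ form an $A$-basis of $\HH\cap\cE_j$. Likewise the $\mu^l[\zeta_0,\dots,\zeta_l]$ form an $A$-basis of $\HH'\cap\cE_j$. Put
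\[ \ee_{j,i}=u^{a_j}\nu^{w_j+i}[\zeta_0,\dots,\zeta_{w_j+i}]\qquad(0\leq i<I), \]
and give this vector the weight $w_j+i\leq h$. Let $\MM_R$ and $\MM'_R$ be the $A$-spans of the $\ee_{j,i}$ and of the $\xi^{w_j+i}\ee_{j,i}$, for $j\leq R$.

\begin{lemm}\label{windows}
\begin{enumerate}
\item The module $\MM_R=\sum_{j\leq R}u^{a_j}(\HH\cap\cE_j)$ is stable under $G$, and $\MM'_R$ contains $x^{a_j}\cQ'$ for $j\leq R$.
\item The $\xi^{w_j+i}\ee_{j,i}$ with $j\leq R$ form a basis of $\bigoplus_{j\leq R}x^{a_j}B\cQ'$.
\item We have $\MM'_R=x^{a_0}\cQ'\oplus\phi(\MM_{R-1})$.
\item Given $k$, if $R\gg0$ then $\phi(\ee_{R,i})$ differs from its component on $x^{a_{R+1}}$ by an element of $p^k\amax\MM'_R$.
\end{enumerate}
\end{lemm}

\begin{proof}
The first $w_j$ nodes of window $j$ belong to window $j-2$. Induction on $R$ gives the formula for $\MM_R$, and similarly $\MM_R'=\sum_{j\leq R}u^{a_j}(\HH'\cap\cE_j)$. Since $\mu^i[\zeta,\dots,\zeta]=\mu^i\zeta^{s-i}\binom si$ lies in $\HH'$, this proves (1).

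By \eqref{component} and \eqref{auto},
\begin{equation}\label{lower}
\xi^{w_j+i}\ee_{j,i}\in\bigoplus_{j'\leq j,\ j'\equiv j\,(2)}u^{a_j-a_{j'}}x^{a_{j'}}B\cQ'.
\end{equation}
The same formulas show that this family is triangular for the lexicographic order on $(j,i)$, with diagonal entries in $B^\times$. This proves (2).

We have $\phi(\cE_j)\subset\cE_{j+1}$, so $\phi(\ee_{j,i})$ is an $A$-linear combination of the basis vectors of $\MM'_{j+1}$ of index at most $(j+1,i)$. If window $j+1$ is the image of window $j$ under $\phi$, then $\phi(\ee_{j,i})=\xi^{w_j+i}\ee_{j+1,i}$. Otherwise $j+1$ is even, and its window has the extra node $q^{a_0}$. In this case \eqref{component} shows that the coefficient of index $(j+1,i)$ is $((q^{a_{j+1}}-q^{a_0})/\mu)^I$. It is a unit of $A$, as $a_{j+1}-a_0\in\Zp^\times$. This proves (3).

Finally, for $R\geq2m$ we have
\[ \phi(\ee_{R,i})=(\xi_1\cdots\xi_{R-2m})^{-w-i}\,\phi^{R-2m}(\xi^{w+i}\ee_{2m+1,i}). \]
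By \eqref{lower}, each component other than the one on $x^{a_{R+1}}$ lies in $u^{p^{R-2m}}p^{-O(R)}\amax\,x^{a_j}\cQ'$ for some $j\leq R$. This proves (4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tame}(2)]
\emph{The map $y$.} For $j\geq2m$, let $\zeta_0,\dots,\zeta_{w-1}$ be the last $w$ nodes of window $j$, and put
\[ y_j=\sum_{l<w}(1-\zeta_0)\cdots(1-\zeta_{l-1})\,[\zeta_0,\dots,\zeta_l]\in\HH\cap\cE_j\subset u^{-a_j}\MM_j. \]
Then $\phi(y_j)=y_{j+1}$. Newton's formula gives the identity of functions
\[ 1-y_j=(1-\zeta_0)\cdots(1-\zeta_{w-1})\,[\zeta_0,\dots,\zeta_{w-1},1]. \]
Let $j\geq2m+2$ and $\gamma_j=(\phi^{j-2m}(\mu)/\nu)^w$. By \eqref{mahler}, both $1-y_j$ and $1-y_{j-2}$ belong to $\gamma_j\HH$, which is stable under $G$. Consequently
\begin{equation}\label{errors}
y_j-y_{j-2}\quad\text{and}\quad\omega(g)^{p^j}g(y_j)-y_j\quad\text{lie in}\quad\gamma_j(\HH\cap\cE_j)\subset\gamma_ju^{-a_j}\MM_j.
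\end{equation}

Take $r=w/p^{2m}$. By \eqref{vnu} we have $v_r(\mu)\geq\log_pr$, so the hypothesis on $n$ gives $v_r(\mu^w)\geq n+rp^{2m}$. Hence $\mu^w\in(p^n,u^{p^{2m}})$. Since $a_{2m}<p^{2m}$, the element
\[ \gamma_ju^{-a_j}=\nu^{-w}\phi^{j-2m}(\mu^wu^{-a_{2m}}) \]
tends to $0$ in $W_n(C^\flat)$ as $j\to\infty$. Fix a large even $j$, and put $y(\alpha)=\alpha y_j+\phi(\alpha)y_{j+1}$ for $\alpha\in T(2)$. By \eqref{errors}, $y$ satisfies condition (a) of Proposition \ref{correct}. Evaluating the even part at $s=0$ gives a linear form $\MM_{j+1}\to A$ which sends $y(\alpha)$ to $\alpha$. So (b) holds as well. As before, it remains to place $y$ in models of arbitrarily high precision.

\emph{Truncation.} Given $k$, fix $R>j+1$ as in Lemma \ref{windows}(4). By \eqref{component}, the components on $x^{a_{R+1}}$ of the $\phi(\ee_{R,i})$ form an $A$-basis of
\[ x^{a_{R+1}}\prod_{l<w}\frac{\mu}{\tau-q^{c_l}}\;\cQ', \]
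for certain nonzero integers $c_l$. By \eqref{auto} with $c=1$, this module equals
\begin{equation}\label{junction}
x^{a_{R+1}}\,\Omega\cQ',\qquad\text{where}\quad\Omega=\prod_{l<w}\frac{\tau-q}{\tau-q^{c_l}}.
\end{equation}
For $J\geq1$, $0\leq l<J$ and $0\leq i<I$, we adjoin to the basis of $\MM_R$ the vectors
\[ \ee^+_{l,i}=x^{a_{R+1+l}}\,\phi^l(\Omega)\Big(\nu^i\binom si\Big),\qquad\text{with weight }i. \]
Put $D=\bigoplus_{l=0}^{R+J}x^{a_l}F[\ell']_{<I}$. Condition (M1) follows from Lemma \ref{windows}(2) and \eqref{auto}. Conjugation by $g$ sends $\tau-q^c$ to $\tau^{\chi(g)}-q^{c\chi(g)}$. This is the product of $\tau-q^c$ and a unit of $\Zp[[\tau-1,\mu]]$, and such a unit preserves $\cQ$. So each $\phi^l(\Omega)\cQ$ is stable under $G$, which gives (M2).

\emph{Joining the ends.} Let $\partial=d/d\ell'$, so that $\tau=\exp(t\partial)$. The operator
\[ \Omega_J=\prod_{l<w}\frac{\partial-p^J}{\partial-p^Jc_l} \]
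is an automorphism of $F[\ell']_{<I}$ which commutes with $N$. We keep the original Frobenius on all blocks of $D$ except the last one, where we define it by
\[ x^{a_{R+J}}Q\mapsto x^{a_0}\,\Omega_J^{-1}\phi(Q). \]
This makes $D$ a $(\phi,N)$-module. Its Frobenius sends $\ee^+_{l,i}$ to $\xi^i\ee^+_{l+1,i}$ if $l<J-1$, and it sends $\ee^+_{J-1,i}$ to $x^{a_0}\,\Omega_J^{-1}\phi^J(\Omega)\big(\mu^i\binom si\big)$. Now
\[ \tau-q^c=t(\partial-c)\cdot q^c\sum_{l\geq0}\frac{t^l(\partial-c)^l}{(l+1)!}. \]
As $c\to0$ in $\Zp$, the factor following $t(\partial-c)$ tends to a unipotent automorphism of $B\cQ'$. The numerator and the denominator of $\Omega$ have the same number of factors. Hence $\Omega_J^{-1}\phi^J(\Omega)$ tends to the identity of $B\cQ'$ as $J\to\infty$.

We can now check (M3) for $J\gg0$. Up to errors whose coordinates in $\ee\Lambda$ lie in $p^k\amax$, Frobenius sends:
\begin{itemize}
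\item the $\ee^+_{J-1,i}$ to a basis of $x^{a_0}\cQ'$;
\item the basis of $\MM_{R-1}$ to a basis of a complement of $x^{a_0}\cQ'$ in $\MM'_R$, by Lemma \ref{windows}(3);
\item the $\ee_{R,i}$ to a basis of $\bigoplus_iA\,\xi^i\ee^+_{0,i}$, by Lemma \ref{windows}(4) and \eqref{junction};
\item the other $\ee^+_{l,i}$ to the $\xi^i\ee^+_{l+1,i}$.
\end{itemize}
Together these vectors form a basis of the $A$-span of $\ee\Lambda$. So we have a model of height $h$ and precision $k$, in which $\phi_\MM=\phi$ on $\MM_{R-1}$. The map $y$ was chosen independently of $k$, and Proposition \ref{correct} completes the proof.
\end{proof}

\end{document}
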